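\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.}\enspace}{\hfill$\Box$\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of #1.}\enspace}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\title{\Large\bf On the local nature of compactness for\\ conformal curvature equations in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The compactness theorems for scalar flat conformal metrics with prescribed boundary mean curvature concern a given compact manifold, and their constants depend on all of its geometry through the Positive Mass Theorem. We remove this dependence in dimension three. If a connected piece $U$ is not conformally equivalent to an open subset of the closed ball, then the solutions are locally bounded in $U$, by the same constants for all complete manifolds with nonnegative scalar and mean curvature which contain $U$. The exception is necessary. It follows that the a priori estimates hold on noncompact manifolds with arbitrary ends and uniformly on coverings, and that the total degree is $-1$ when the boundary is compact. We prove the same estimate for the Yamabe equation.

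\medskip\noindent{\bf MSC classification:}\quad 35J60, 53C21, 53C27.
\end{abstract}

\section{Introduction}

As a substitute for the Riemann Mapping Theorem in higher dimensions, Escobar \cite{E1} proposed to deform a metric conformally until it is scalar flat and its boundary has constant mean curvature. In \cite{E2} he allowed the mean curvature to be a function. On a three dimensional manifold $(M,g)$, the metric $u^4g$ is scalar flat and has mean curvature $2H$ exactly when
\begin{equation}\tag{$P_H$}
\begin{cases}
L_gu=0,\quad u>0,&\text{in }\mathring M,\\
B_gu=Hu^3,&\text{on }\partial M,
\end{cases}
\end{equation}
where $L_g=\Delta_g-\frac18R_g$ and $B_g=\partial_\nu+\frac12h_g$. Here $R_g$ is the scalar curvature, $h_g$ the mean curvature and $\nu$ the outer unit normal.

Let $M$ be compact, of positive type and not conformally equivalent to the ball. Escobar \cite{E2} solved $(P_H)$ for every smooth $H$ which is positive somewhere. For umbilic boundary and positive $H\in C^2$, Felli and Ould Ahmedou \cite{FO} proved that the solutions form a compact set of total degree $-1$. Almaraz, de Queiroz and Wang \cite{AQW} obtained compactness for arbitrary boundary and constant $H$. Gong, Kim, Musso and Wei \cite{GKMW} have recently found the dimensions in which the constant case is compact: $n\le14$ in general, and $n\le21$ for umbilic boundary. The corresponding theory for closed manifolds is due, among others, to Schoen \cite{S}, Li and Zhu \cite{LZ}, Druet \cite{D}, and Khuri, Marques and Schoen \cite{KMS}.

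These compactness proofs end by applying the Positive Mass Theorem to the whole of a given compact manifold. They give no bound when the manifold degenerates, when its topology changes, or when it is not compact. We show that in dimension three the bound is in fact determined by any piece of the manifold which does not fit into the ball. Of the rest of the manifold, only a sign condition is needed.

Our manifolds are smooth and connected and contain their boundary. Thus an open subset $U\subset M$ has $\partial U=U\cap\partial M$. We call $(M,g)$ \emph{admissible} if $g$ is conformal to a complete metric with nonnegative scalar curvature and nonnegative mean curvature. Compact manifolds of positive type and all their coverings are admissible. No condition is imposed on the topology or on the ends. A \emph{supersolution} is a function with $-L_gu\ge0$ and $B_gu\ge0$. Solutions and supersolutions are $C^2$ in the interior and $C^1$ up to the boundary.

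Our first theorem is the a priori estimate.

\begin{thm}\label{t:local}
Let $(U,g)$ be a three dimensional Riemannian manifold with nonempty boundary, possibly incomplete, which is not conformally equivalent to an open subset of the closed ball. Let $\mathcal K\subset U$ be compact, and let $\mathcal H$ be a compact set of positive functions in $C^1_{\rm loc}(\partial U)$. Then there is a constant $C$, depending only on $U$, $g$, $\mathcal K$ and $\mathcal H$, with the following property.

If $(M,g)$ is any admissible manifold containing $(U,g)$ as an open subset, and $u$ is a positive supersolution on $M$ which solves $(P_H)$ in $U$ for some $H\in\mathcal H$, then
\[
u\le C\quad\text{on }\mathcal K.
\]
\end{thm}

For instance, $U$ may be an arbitrarily small neighbourhood of a boundary point which is not umbilic, or at which the Cotton tensor does not vanish. It may also be an arbitrarily thin collar of a compact boundary component which is not a sphere. In the last case one constant serves for all the admissible ways of filling in the collar.

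The next theorem extends the existence, compactness and degree statements to noncompact manifolds. We call an admissible manifold \emph{positive} if $(L_g,B_g)$ has a positive Green function. For compact manifolds this is the usual notion, and in general it is necessary for the solvability of $(P_H)$ with $H>0$. A solution is said to have \emph{minimal growth} if it is the potential of $Hu^3$ with respect to the minimal Green function. On a compact manifold this is true of every solution.

\begin{thm}\label{t:degree}
Let $(M,g)$ be a positive three dimensional manifold with compact nonempty boundary, not conformally equivalent to an open subset of the closed ball, and let $H\in C^1(\partial M)$ be positive. Then the solutions of $(P_H)$ are uniformly bounded on compact sets. For $0<\alpha<1$, those of minimal growth satisfy
\[
C^{-1}\le u\le C\quad\text{on }\partial M,\qquad \|u\|_{C^{1,\alpha}(\partial M)}\le C,
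\]
and their total Leray--Schauder degree is $-1$. In particular $(P_H)$ has a solution of minimal growth.
\end{thm}

Under assumptions on the ends, Schwartz \cite{Sch} has constructed solutions of a different kind, for which $u^4g$ is complete.

\begin{cor}\label{c:cover}
Let $(M,g)$ be a compact positive three dimensional manifold with boundary, whose universal covering is not conformally equivalent to an open subset of the closed ball. For every $\Lambda$ there is a constant $C$ such that $u\le C$ for every solution of $(P_H)$ on every covering of $M$, finite or infinite, whenever $\|\log H\|_{C^2}\le\Lambda$.
\end{cor}

The proof applies equally to the scalar curvature equation.

\begin{thm}\label{t:yamabe}
Theorem \ref{t:local} and Corollary \ref{c:cover} hold for the equation $-L_gu=Hu^5$, with $H$ a positive function on the manifold. Here $U$, respectively the compact manifold $M$, has no boundary, and the closed ball is replaced by the sphere $\mathbb S^3$.
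\end{thm}

The hypothesis on $U$ cannot be weakened. On the ball and on the sphere, with $H$ constant, there are solutions concentrating at any given point of $\partial U$ or of $U$ respectively. Admissibility cannot be dropped either, since these solutions can be pulled back by a conformal immersion which is not injective. Our arguments are confined to dimension three and to the critical exponent, and they do not give an explicit value of $C$.

The proof has two parts. The first shows that blow-up forces the masses of the Green functions to become nonpositive. As in Jin, Li and Xiong \cite{JLX} we work with an integral equation, and we measure the range of a bubble in the manner of Druet \cite{D}. It is enough to follow one well chosen bubble, so we never have to prove that blow-up points are isolated.

The second part shows that if the masses at one point tend to zero, along an arbitrary sequence of admissible manifolds, then $U$ embeds in the ball. We use Witten's spinor \cite{W}, viewed as a Green spinor as in Ammann and Humbert \cite{AH}. The positivity of the mass itself is known: see \cite{ABL} for noncompact boundary and \cite{BC,CL} for arbitrary ends. Consequences of small mass are studied in \cite{BF,DS}. The additional step here is a reciprocity relation, which carries the smallness of the mass from one pole to the others. We conclude by comparing Green functions, following an idea of Schoen and Yau \cite{SY}.

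Section 2 contains the first part and Section 3 the second. The theorems are deduced in Section 4. The Appendix collects the linear facts and the classification theorem that we use.

\section{Local blow-up analysis}

We treat Theorems \ref{t:local} and \ref{t:yamabe} together, by setting
\[
k=2,\quad\Sigma=\partial U,\quad c_k=2\pi\qquad\text{or}\qquad k=3,\quad\Sigma=U,\quad c_k=4\pi
\]
respectively, and $q=2k-1$. Let
\[
E(u,\varphi)=\int\Big(\langle\n u,\n\varphi\rangle+\frac18R_gu\varphi\Big)+\frac12\int_{\partial}h_gu\varphi .
\]
After $H$ is divided by $c_k$, both equations read $E(u,\varphi)=c_k\int_\Sigma Hu^q\varphi$ for all test functions $\varphi$ on $U$. We say that a function is $E$-harmonic if it is annihilated by $L_g$ and $B_g$. Green functions $G_y=G(\cdot,y)$ are normalized by $E(G_y,\varphi)=c_k\varphi(y)$, so that $G_y\sim1/\operatorname{dist}(\cdot,y)$ for $y\in\Sigma$.

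Fix $\bar x\in\Sigma$. By a conformal change with compact support in $U$, we may assume that $h_g=0$ near $\bar x$. Let $\Omega$ be a small half ball (a ball if $k=3$) centered at $\bar x$, and let $K$ be its Green function, vanishing on the spherical part of the boundary. Let $d$ be the distance of $\Sigma$, and let $D\subset\Sigma$ be a much smaller geodesic ball centered at $\bar x$. By Lemma \ref{l:exp}, on $\overline D\times\overline D$ we have
\begin{equation}\label{e:K}
K=\frac1d+A,\qquad A(x,y)=\Theta_y(x)+a(y)+w(x,y),\qquad |w|+d\,|\n_xw|\le Cd^{1/2},
\end{equation}
with $a$ continuous. If $k=3$ then $\Theta=0$. If $k=2$ then $\Theta_y(x)=\frac14\Pi_y(\omega,\omega)$, where $\Pi$ is the second fundamental form, which is trace free, and $\omega$ is the unit vector at $y$ pointing to $x$. Since $D$ is small,
\begin{equation}\label{e:Kbounds}
C^{-1}\le dK\le C,\qquad |A|+d\,|\n_xA|\le C .
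\end{equation}

Now let $M_i\supset U$ be manifolds with minimal Green functions $G_i$. In $\Omega\times\Omega$ we have $G_i=K+\cR_i$, where $\cR_i\ge0$ is $E$-harmonic in each variable. The \emph{mass} of $M_i$ at $y\in D$ is
\[
m_i(y)=a(y)+\cR_i(y,y).
\]
The main result of this section is the following.

\begin{pro}\label{p:blowup}
Let $H_i\to H>0$ in $C^1(\overline D)$, let $u_i\in C^1(\overline D)$ be positive, and put $\rho_i=H_iu_i^q$. Suppose that in $D$
\begin{equation}\label{e:int}
u_i=\int_DK(\cdot,y)\rho_i(y)+P_i,\qquad P_i\ge\int_D\cR_i(\cdot,y)\rho_i(y),
\end{equation}
and that $|\n P_i|\le CP_i$ on each compact subset of $D$, uniformly in $i$. If the $u_i$ are not uniformly bounded on some compact subset of $D$, then there is a point $p\in D$ such that, along a subsequence,
\[
\limsup_{i\to\infty}m_i(p)\le0 .
\]
\end{pro}

The proof takes three lemmas. We pass to subsequences freely.

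Choose a ball $D'\Subset D$ containing the compact set in its interior, and put $\delta(x)=d(x,\partial D')$. Let $x_i\to p$ maximize $\delta u_i$ on $D'$. We may assume that the maximum tends to infinity. Set
\[
\e_i=u_i(x_i)^{-2},\qquad \sigma_i=\min\{\delta(x_i)/8,\ \e_i^{1/4}\}.
\]
We use normal coordinates of $\Sigma$ centered at $x_i$ and write $D_r=\{|x|<r\}$. The volume element is absorbed into $H_i$ and $\rho_i$, so that integrals over $D_r$ are Euclidean and $H_i$ still converges in $C^1$. By the choice of $x_i$,
\begin{equation}\label{e:select}
\sigma_i\to0,\qquad \e_i/\sigma_i^2\to0,\qquad u_i\le2\e_i^{-1/2}\quad\text{in }D_{4\sigma_i}.
\end{equation}
The second property is the reason for using the weight $\delta$ instead of the scale invariant weight $\delta^{1/2}$.

From now on we often omit the index $i$. For small $r$ let
\[
T_r=u-\int_{D_r}K(\cdot,y)\rho(y)\,dy\ \ge P\ge0 .
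\]
By \eqref{e:Kbounds} and the hypothesis on $P$, we have $|\n T_r|\le CT_r/r$ in $D_{r/2}$. Hence
\begin{equation}\label{e:T}
T_r+r|\n T_r|\le CT_r(0)\quad\text{in }D_{r/2}.
\end{equation}

\begin{lem}\label{l:bubble}
The functions $v_i(x)=\e_i^{1/2}u_i(\e_ix)$ converge locally uniformly in $\R^k$ to $v(x)=(1+|x|^2/\beta^2)^{-1/2}$ for some $\beta>0$. Moreover
\begin{equation}\label{e:limit}
v(x)=H(p)\int_{\R^k}\frac{v^q(y)}{|x-y|}\,dy,\qquad H(p)\int_{\R^k}v^q=\beta .
\end{equation}
\end{lem}

\begin{pf}
We have $v_i(0)=1$, and $v_i\le1+o(1)$ on bounded sets. For fixed $R$,
\[
v_i(x)=\int_{D_R}\e K(\e x,\e y)H_i(\e y)v_i^q(y)\,dy+\e^{1/2}T_{R\e}(\e x).
\]
Both terms are equicontinuous in $D_{R/2}$, by \eqref{e:Kbounds} and \eqref{e:T}. So $v_i\to v$ locally uniformly, and in $D_{R/2}$
\[
v(x)=H(p)\int_{D_R}\frac{v^q(y)}{|x-y|}\,dy+t_R(x),\qquad t_R\ge0,\quad \operatorname{Lip}t_R\le C/R .
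\]
As $R\to\infty$, $t_R$ decreases to a constant $t\ge0$, and $v\ge t$. The integrals stay bounded, so $t=0$. Since $v\le v(0)=1$, Theorem \ref{t:class} gives the form of $v$. Multiplying the integral equation by $|x|$ and letting $|x|\to\infty$ gives the second identity.
\end{pf}

Put $V(x)=\e^{-1/2}v(x/\e)$. Let $s=s_i$ be the largest number in $(0,\sigma_i]$ such that $u\le2V$ in $D_s$. By Lemma \ref{l:bubble}, $s/\e\to\infty$. Define
\[
f=\rho\,1_{D_s},\qquad Q=\int f,\qquad b=T_s(0).
\]
Since $f\le CV^q$, dominated convergence gives
\begin{equation}\label{e:Q}
Q=(\beta+o(1))\e^{1/2},\qquad \int|x|f=o(sQ).
\end{equation}
The next lemma is an identity of Pohozaev type.

\begin{lem}\label{l:poho}
We have
\begin{equation}\label{e:poho}
(1+o(1))\,bQ+(a(p)+o(1))\,Q^2=O(\e^2/s^2).
\end{equation}
In particular $bs=o(\e^{1/2})$.
\end{lem}

\begin{pf}
Let $X=\eta(|x|/s)\,x$, where $\eta$ is a cut-off function equal to $1$ on $[0,\frac14]$ and supported in $[0,\frac12)$. Set
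\[
Z\varphi=X\cdot\n\varphi+\frac1{2k}(\operatorname{div}X)\varphi .
\]
Thus $Z=x\cdot\n+\frac12$ in $D_{s/4}$. Integration by parts gives
\begin{equation}\label{e:left}
\int fZu=-\frac1{2k}\int(X\cdot\n H_i)\,u^{2k}=o(\e).
\end{equation}
Indeed, by dominated convergence the last integral, divided by $\e$, tends to $\n H(p)\cdot\int xv^{2k}=0$. We now compute the left hand side from
\[
u=T_s+\int A(\cdot,y)f(y)\,dy+\int\frac{f(y)}{d(\cdot,y)}\,dy .
\]

By \eqref{e:T}, $ZT_s=\frac12b+O(b|x|/s)$ in $D_s$. In view of \eqref{e:Q}, the first term contributes $(\frac12+o(1))bQ$.

The second term contributes $\iint f(x)f(y)Z_xA(x,y)$. We have $|Z_xA|\le C(1+|x|/|x-y|)$. This bound is scale invariant, and by \eqref{e:limit} it is integrable against $v^q(x)v^q(y)$. For $x\ne y$, \eqref{e:K} shows that
\[
(Z_xA)(\e x,\e y)\longrightarrow\frac12a(p)+\Big(x\cdot\n_x+\frac12\Big)\frac{\Pi_p(x-y,x-y)}{4|x-y|^2},
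\]
where the last term is absent if $k=3$. As $\Pi_p$ is trace free, that term changes sign when $x$ and $y$ are both rotated through a right angle. Its integral against $v^q(x)v^q(y)$ therefore vanishes, and the contribution is $(\frac12a(p)+o(1))Q^2$.

By symmetry, the third term contributes
\begin{equation}\label{e:sym}
\frac12\iint f(x)f(y)\,(Z_x+Z_y)\frac1{d(x,y)} .
\end{equation}
To justify this, replace $1/d$ by $(d^2+\tau)^{-1/2}$ and let $\tau\to0$, using that $f$ is $C^1$ on the support of $X$. In normal coordinates $d^2=|x-y|^2+S(x-y,x-y)$, where $S=S_{x,y}$ is a smooth quadratic form of size $O(|x|^2+|y|^2)$. Since $X$ is uniformly Lipschitz, the kernel in \eqref{e:sym} and its regularizations are $O(1/|x-y|)$. For $x,y\in D_{s/4}$ the Euclidean part cancels, and the kernel is $O((|x|^2+|y|^2)/|x-y|)$. Also $\int f(y)|x-y|^{-1}dy\le Cu(x)$. Hence \eqref{e:sym} is bounded in absolute value by
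\[
C\int_{D_s}|x|^2V^{2k}+C\int_{|x|>s/4}V^{2k}\le Cs\e+C\e^2/s^2 .
\]

Adding the three contributions and using \eqref{e:left}, we obtain \eqref{e:poho}. It follows that $bs\le C\e^{1/2}(s+\e/s)=o(\e^{1/2})$.
\end{pf}

\begin{lem}\label{l:range}
For large $i$ we have $s_i=\sigma_i$.
\end{lem}

\begin{pf}
Otherwise there are points $x_*$ with $|x_*|=s$ and
\begin{equation}\label{e:touch}
u(x_*)=2V(x_*)=(2\beta+o(1))\,\e^{1/2}/s .
\end{equation}
Put $r=\sqrt{\e s}$. The integral of $\rho$ over $D_{4s}\setminus D_s$ is at most $Cbs$, and $f\le CV^q$. So Lemma \ref{l:poho} and \eqref{e:T} give
\begin{equation}\label{e:small}
\int_{D_{4s}\setminus D_r}\rho=o(\e^{1/2}),\qquad T_{4s}\le Cb=o(\e^{1/2}/s)\quad\text{in }D_{2s}.
\end{equation}

We first bound $u$ near $x_*$. Let $\ell(x)=s/2-|x-x_*|$, and let $x'$ maximize $\ell u$ on $\{\ell\ge0\}$. On the ball $B$ of center $x'$ and radius $\ell(x')/2$ we have $u\le2u(x')$. Splitting the integral at a suitable radius, and then using \eqref{e:small} and \eqref{e:select}, we get
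\begin{align*}
\int_B\frac{\rho(y)}{|x'-y|}\,dy&\le C\|\rho\|_{L^\infty(B)}^{1/k}\|\rho\|_{L^1(B)}^{1-1/k}\\
&\le o(1)\,u(x')\big(\e^{1/2}u(x')\big)^{1-1/k}=o(u(x')).
\end{align*}
The remaining part of $u(x')$ in \eqref{e:int} is at most $C\e^{1/2}/\ell(x')$. Thus $\ell u\le C\e^{1/2}$, and so $u\le C\e^{1/2}/s$ on the ball $B_*$ of center $x_*$ and radius $s/4$.

Now evaluate \eqref{e:int} at $x_*$. The ball $B_*$ contributes $O((\e^{1/2}/s)^qs^{k-1})=o(\e^{1/2}/s)$. By \eqref{e:small}, the rest of $D_{4s}\setminus D_r$ and the term $T_{4s}$ also contribute $o(\e^{1/2}/s)$. Finally $D_r$ contributes $(\beta+o(1))\e^{1/2}/s$. This contradicts \eqref{e:touch}.
\end{pf}

\begin{pfn}{Proposition \ref{p:blowup}}
By Lemma \ref{l:range} and \eqref{e:select}, the right hand side of \eqref{e:poho} is $o(Q^2)$. Hence $b/Q\to-a(p)$. The Harnack inequality gives $|\n_x\cR_i|+|\n_y\cR_i|\le C\cR_i$ on $D\times D$. Since $D_s$ shrinks to $p$, \eqref{e:int} yields
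\[
b\ge P_i(x_i)\ge(1-o(1))\,\cR_i(p,p)\,Q .
\]
Therefore $\limsup\cR_i(p,p)\le-a(p)$, as claimed.
\end{pfn}

\section{Ruling out vanishing mass}

We keep the notation of Section 2. The purpose of this section is to prove the following rigidity statement, in which nothing is assumed to converge outside $U$.

\begin{pro}\label{p:rigid}
Let $M_i\supset U$ be positive manifolds, and suppose that $\limsup m_i(p)\le0$ for some $p\in D$. Then $U$ is conformally equivalent to an open subset of the closed ball if $k=2$, and of $\mathbb S^3$ if $k=3$.
\end{pro}

We begin with one oriented positive manifold $M\supset U$. Being three dimensional, it is spin. Choose $\phi>0$ such that $\phi^4g$ is complete and has nonnegative scalar and mean curvature. For $y\in D$ put
\[
\Gamma_y=G_y+\phi,\qquad \hat g_y=\Gamma_y^4g\quad\text{on }M\setminus\{y\}.
\]
This metric is also complete, with nonnegative scalar and mean curvature.

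Let $z$ be the coordinates of Lemma \ref{l:exp} at $y$, and let $\zeta=z/|z|^2$. We call a small punctured neighbourhood of $y$ \emph{the end}. There, by Lemma \ref{l:exp},
\begin{equation}\label{e:af}
\hat g_y=\Big(1+\frac{4\mu}{|\zeta|}\Big)|d\zeta|^2+\gamma+O_1(|\zeta|^{-3/2}),\qquad \mu=m(y)+\phi(y).
\end{equation}
Here $\gamma=0$ if $k=3$. If $k=2$, the coefficients of $\gamma$ are homogeneous of degree $-1$, and $\gamma$ depends on $\Pi_y$ linearly and equivariantly under rotations about the normal axis.

Let $e_1,e_2,e_3$ be the orthonormal frame obtained by applying $\hat g_y^{-1/2}$ to the coordinate frame of $\zeta$. If $k=2$, then $e_3$ is normal to the boundary, because $z$ are Fermi coordinates. We consider the Dirac operator $\Di$ with one of the boundary conditions
\begin{equation}\label{e:bc}
\ii\,\nu\cdot\psi=\pm\psi\quad\text{on }\partial M .
\end{equation}
Take a unit spinor on the end which is constant in the frame $(e_a)$ and, if $k=2$, satisfies \eqref{e:bc}. Let $\psi_0$ be its product with a cut-off function which takes values in $[0,1]$ and equals $1$ for large $|\zeta|$.

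\begin{lem}\label{l:witten}
For either sign in \eqref{e:bc} and any such $\psi_0$, there is a smooth solution $\psi$ of $\Di\psi=0$ and \eqref{e:bc} on $(M\setminus\{y\},\hat g_y)$ such that
\begin{itemize}
\item[\rm(i)] $|\psi-\psi_0|/|\zeta|\in L^2$ on the end, and $\psi\in L^2$ off the end;
\item[\rm(ii)] $|\psi|\le1$;
\item[\rm(iii)] $\int|\n\psi|^2\le2c_k\mu$.
\end{itemize}
\end{lem}

\begin{pf}
Let $\mathcal W_\pm$ be the completion, in the norm $\|\Di\xi\|_2$, of the compactly supported spinors which satisfy \eqref{e:bc}. By Lemma \ref{l:spin}, $\|\n\xi\|_2\le\|\Di\xi\|_2$. Hardy's inequality, applied to $|\xi|$, bounds the $L^2$ norm of $|\xi|/|\zeta|$ on the end by $C\|\n\xi\|_2$. By connectedness, $\mathcal W_\pm$ embeds continuously in $H^1_{\rm loc}$.

Completeness provides compactly supported cut-off functions $\eta_j$ with $|\n\eta_j|\le1/j$, equal to $1$ and to $0$ where the distance from a fixed point is at most $j$ and at least $2j$ respectively. If $\Phi\in L^2$ is smooth, satisfies \eqref{e:bc}, and $\Di\Phi$ has compact support, then $\Di(\eta_j\Phi)\to\Di\Phi$ in $L^2$. So $\Phi\in\mathcal W_\pm$. This has two consequences.

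First, $\Di:\mathcal W_\pm\to L^2$ is onto. Indeed, a spinor orthogonal to the range is, by Lemma \ref{l:spin}, a smooth $L^2$ solution of $\Di\Phi=0$ with the opposite boundary condition. It lies in $\mathcal W_\mp$, and therefore vanishes.

Second, if $\xi\in\mathcal W_\pm$ and $F=\Di\xi$ is smooth with compact support, then $\xi\in L^2$. Indeed, $\xi'\mapsto\int\langle\xi',F\rangle$ is bounded on $\mathcal W_\mp$, so it equals $\int\langle\Di\xi',\Phi\rangle$ for some $\Phi\in L^2$. Then $\Di\Phi=F$ and $\Phi\in\mathcal W_\pm$, whence $\Phi=\xi$.

By \eqref{e:af}, $\n\psi_0=O(|\zeta|^{-2})$ is in $L^2$. Solve $\Di\xi=-\Di\psi_0$ in $\mathcal W_\pm$ and put $\psi=\psi_0+\xi$. The first part of (i) is clear. For the second, apply the preceding paragraph to $\psi$ multiplied by a function which vanishes for large $|\zeta|$ and equals $1$ off the end.

By Lemma \ref{l:spin}, the function $t=(|\psi|-1)_+$ is weakly subharmonic, with $\partial_\nu t\le0$. Also $t\le|\xi|$. So (i) gives
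\[
\int\eta_j^2|\n t|^2\le4\int t^2|\n\eta_j|^2\to0 .
\]
Thus $t$ is constant, and the constant is $0$ by (i). This proves (ii).

For (iii), let $\xi_j\to\xi$ in $\mathcal W_\pm$ have compact support. We apply \eqref{e:lich} to $\psi_0+\xi_j$ and let $j\to\infty$, obtaining
\[
\int|\n\psi|^2\le\lim_{R\to\infty}\int_{|\zeta|=R}\operatorname{Re}\langle\n_n\psi_0+n\cdot\Di\psi_0,\psi_0\rangle .
\]
For large $|\zeta|$ we have $\n_X\psi_0=\frac14\sum\langle\n_Xe_b,e_c\rangle\,e_b\cdot e_c\cdot\psi_0$. Hence $\Di\psi_0$ is the sum of $-\frac12Y\cdot\psi_0$, where $Y=\sum\n_{e_a}e_a$, and of a real multiple of $\psi_0$. The integrand is therefore $\frac12\langle Y,n\rangle$. Only the terms of degree $-1$ in \eqref{e:af} affect the limit, and they do so linearly. The conformal term gives $\langle Y,n\rangle\sim4\mu/R^2$, hence $2c_k\mu$. The term $\gamma$ gives a rotation invariant linear function of the trace free tensor $\Pi_y$, hence $0$.
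\end{pf}

Since $\phi$ may be multiplied by any positive constant, (iii) shows that $m\ge0$. We now compare two poles.

\begin{lem}\label{l:recip}
Let $\psi^p$ be given by Lemma \ref{l:witten} for the pole $p$ and the sign $+$, and let $y\in D\setminus\{p\}$. Then the spinor $\psi^y$ for the pole $y$ and the sign $-$ can be chosen so that
\[
\Gamma_p(y)^2\,|\psi^p(y)|\le\Gamma_y(p)^2\,|\psi^y(p)| .
\]
\end{lem}

\begin{pf}
By conformal covariance, $\Psi^p=\Gamma_p^2\psi^p$ and $\Psi^y=\Gamma_y^2\psi^y$ are harmonic spinors for $g$. So the form $J(X)=\langle X\cdot\Psi^p,\Psi^y\rangle$ is divergence free on $M\setminus\{p,y\}$. Moreover $J(\nu)=0$ on the boundary, because the two eigenspaces of $\ii\,\nu$ are orthogonal.

There is no flux at infinity. To see this, let $\eta_j$ be cut-off functions for the complete metric $\phi^4g$, so that $|\n\eta_j|_g\le\phi^2/j\le\Gamma_p\Gamma_y/j$. Then, by Lemma \ref{l:witten} (i),
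\[
\int|\n\eta_j|_g\,|J|\,dV_g\le\frac Cj\int_{\operatorname{supp}\n\eta_j}\Gamma_p^3|\psi^p|\;\Gamma_y^3|\psi^y|\,dV_g\longrightarrow0 .
\]
Hence the fluxes of $J$ through small hemispheres (spheres if $k=3$) about $p$ and about $y$ have the same modulus, which is independent of the radii. Since $|\psi^p|\le1$, this modulus is at most $c_k|\Psi^y(p)|$.

The parallel spinors of the flat metric $|z|^{-4}|dz|^2$ are $\omega\cdot\chi$, with $\omega=z/|z|$ and $\chi$ constant. So the spinor $\psi_0$ at the pole $y$ equals $\omega\cdot\chi+o(1)$ as $z\to0$, where $\chi$ is a unit spinor at $y$. If $k=3$, then $\chi$ is at our disposal. If $k=2$, it is any unit spinor with $\ii\,\nu\cdot\chi=\chi$, because tangent vectors exchange the two eigenspaces; and $\Psi^p(y)$ lies in the same complex line. In both cases we can arrange that $|\langle\Psi^p(y),\chi\rangle|=|\Psi^p(y)|$. By Lemma \ref{l:witten} (i), the mean of $|\psi^y-\psi_0|$ over $\{|z|=r\}$ tends to zero along a sequence of radii. The flux at $y$ therefore has modulus $c_k|\Psi^p(y)|$.
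\end{pf}

\begin{pfn}{Proposition \ref{p:rigid}}
Assume first that all the $M_i$ are oriented. Since $m_i\ge0$, we have $m_i(p)\to0$, and in particular $\cR_i(p,p)$ is bounded. By the Harnack inequality in each variable, a subsequence of $G_i$ converges smoothly, off the diagonal of $U\times U$, to a positive symmetric function $G$. Each $G_y$ is a Green function on $U$ whose only pole is $y$. We scale the functions $\phi_i$ so that $\phi_i\to0$ in $C^\infty_{\rm loc}(U)$. Then $\hat g_{y,i}\to G_y^4g$ in $C^\infty_{\rm loc}(U\setminus\{y\})$.

\medskip\noindent
\emph{Step 1. Let $y\in D$, and suppose that $|\psi_i^y(z_i)|\to1$ for some points $z_i$ in a compact subset of $U\setminus\{y\}$. Then $|\psi_i^y|\to1$ locally uniformly in $U\setminus\{y\}$, and $G_y^4g$ is flat with totally geodesic boundary.}

By Lemma \ref{l:witten} (ii) and elliptic estimates, the $\psi_i^y$ are bounded in $C^\infty_{\rm loc}$ in local frames. By Lemma \ref{l:spin}, any limit $F$ of $|\psi_i^y|^2$ satisfies $\Delta F\ge0$ and $\partial_\nu F\le0$. It attains its maximum $1$, so $F\equiv1$ by the strong maximum principle and Hopf's lemma. Then $2|\n\psi_i^y|^2\le\Delta|\psi_i^y|^2\to0$. So $G_y^4g$ has local parallel unit spinors satisfying \eqref{e:bc}. It is therefore Ricci flat, hence flat. Differentiating \eqref{e:bc} shows that $\nu$ is parallel along the boundary.

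\medskip\noindent
\emph{Step 2. The conclusion of Step 1 holds for every $y\in D$.}

On the end at $p$, the metrics $\hat g_{p,i}$ are uniformly equivalent to $|d\zeta|^2$. Hardy's inequality and Lemma \ref{l:witten} give
\[
\int_{\rm end}\frac{(1-|\psi_i^p|)^2}{|\zeta|^2}\le C\int|\n\psi_i^p|^2\le C\big(m_i(p)+\phi_i(p)\big)\to0 .
\]
So Step 1 applies to $p$, and $|\psi_i^p(y)|\to1$ for every $y\ne p$. Both $\Gamma_{p,i}(y)$ and $\Gamma_{y,i}(p)$ tend to $G(p,y)$. Lemma \ref{l:recip} then gives $|\psi_i^y(p)|\to1$, and Step 1 applies to $y$.

\medskip\noindent
\emph{Step 3. The embedding.}

By Step 2, $U$ is locally conformally flat with umbilic boundary. Let $\varpi:\widetilde U\to U$ be the universal covering, and let $\Phi:\widetilde U\to\mathbb S^3\subset\R^4$ be a developing map, with $\Phi^*g_{\mathbb S^3}=\lambda^4\varpi^*g$. We identify a small ball or half ball $B$ about $p$ with one of its lifts. If $k=2$, we normalize $\Phi$ so that it maps $B$ into the upper hemisphere and $B\cap\Sigma$ into the equator, and we denote reflection in the equator by a bar. If $k=3$, the bar denotes the identity. Put
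\[
\mathcal G(x,y)=\frac{\lambda(x)\lambda(y)}2\left(\frac1{|\Phi(x)-\Phi(y)|}+\frac1{|\Phi(x)-\overline{\Phi(y)}|}\right).
\]
Away from its singularities, $\mathcal G$ is annihilated by $L_g$ in each variable. If $k=2$, it is also annihilated by $B_g$ on $B\cap\Sigma$.

By Liouville's theorem, a flat conformal metric on a domain of $\mathbb S^3$ has the form $c\,|\theta-\theta_0|^{-4}g_{\mathbb S^3}$. Step 2 and the normalization of the pole thus give $G=\mathcal G$ on $B\times(B\cap\Sigma)$. If $k=2$ and $y$ is an interior point of $B$, it follows by symmetry that $G_y$ and $\mathcal G(\cdot,y)$ have the same Cauchy data on $B\cap\Sigma$. In both cases, therefore, $G=\mathcal G$ on $B\times B$. For a fixed interior point $y$, the interior singularities of $\mathcal G(\cdot,y)$ are isolated. Unique continuation in one variable, and then in the other, gives
\begin{equation}\label{e:GG}
G(\varpi x,\varpi y)=\mathcal G(x,y)
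\end{equation}
in the interior of $\widetilde U\times\widetilde U$. Comparing the singularities, we find that for interior points
\begin{equation}\label{e:fibres}
\varpi x=\varpi y\quad\Longleftrightarrow\quad\Phi(x)\in\big\{\Phi(y),\overline{\Phi(y)}\big\}.
\end{equation}
If $k=3$, this says that $\Phi$ descends to a conformal embedding of $U$.

Let $k=2$. Suppose that an interior point were mapped to the equator. Then there would be distinct points $x,y$ arbitrarily close to it with $\Phi(x)=\overline{\Phi(y)}$. This contradicts \eqref{e:fibres}, as $\varpi$ is locally injective. So $\Phi$ maps the interior into the open upper hemisphere. By \eqref{e:fibres}, it descends to $U$ and is injective in the interior. By continuity, \eqref{e:GG} also holds when $y$ is a boundary point. Then $G_y\sim1/\operatorname{dist}(\cdot,y)$, whereas $\mathcal G(\cdot,y)$ would have only half of this singularity if $\Phi(y)$ were not on the equator. Thus $\Phi$ maps $\partial U$ into the equator, and is a local diffeomorphism into the closed hemisphere. It is open, and injective in the interior, so it is injective. The hemisphere is conformal to the ball, and the oriented case is proved.

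\medskip
It remains to consider a sequence of nonorientable $M_i$. Let $M_i'$ be the orientation coverings, and let $p',p''$ be the lifts of $p$. These manifolds are positive, and
\[
m_i(p)=m_i'(p')+G_i'(p',p'').
\]
If $U$ were not orientable, its preimage would be a fixed connected manifold. The Harnack inequality would give $G_i'(p',p'')\ge c>0$, which is impossible since $m_i'\ge0$. So $U$ lifts to $M_i'$, and the oriented case applies.
\end{pfn}

\section{Compactness of the solutions}

\begin{pfn}{Theorem \ref{t:local}}
We argue for both values of $k$. Suppose that there are admissible manifolds $M_i$, functions $H_i\to H$ in $\mathcal H$, and supersolutions $u_i$ as in the statement, which are not uniformly bounded in any neighbourhood in $\Sigma$ of some $\bar x\in\Sigma$. Choose $\Omega$ and $D$ as in Section 2.

By Lemma \ref{l:green}, $M_i$ has a minimal Green function, and $u_i\ge\int_DG_i(\cdot,y)\rho_i(y)$. So the function $P_i=u_i-\int_DK(\cdot,y)\rho_i(y)$ satisfies the inequality in \eqref{e:int} throughout $\Omega$. It is nonnegative and $E$-harmonic near every point of $D$, and hence $|\n P_i|\le CP_i$ locally in $D$. Propositions \ref{p:blowup} and \ref{p:rigid} now contradict the hypothesis on $U$.

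Thus the solutions are uniformly bounded on compact subsets of $\Sigma$. If $k=2$, they then solve a linear problem whose boundary coefficient $Hu^2$ is locally bounded, and the Harnack inequality extends the bound to $\mathcal K$.
\end{pfn}

\begin{pfn}{Corollary \ref{c:cover} and Theorem \ref{t:yamabe}}
Lift $u$ and $H$ to the universal covering $\widetilde M$, which is admissible. Every point can be moved by a deck transformation into a fixed compact set $\mathcal K$. The functions with $\|\log H\|_{C^2}\le\Lambda$ lie in a compact set of positive functions in $C^1_{\rm loc}$. So the corollary follows from Theorem \ref{t:local} with $U=\widetilde M$. This argument and the preceding one are valid for $k=3$, and they give Theorem \ref{t:yamabe}.
\end{pfn}

\begin{pfn}{Theorem \ref{t:degree}}
The first assertion is Theorem \ref{t:local} with $U=M$. After a conformal change we may assume that $h_g=0$. Let $N\varphi=\int_{\partial M}G(\cdot,y)\varphi(y)$. On $\partial M$ the kernel is bounded below by a positive constant and is $O(1/\operatorname{dist})$. So $N$ maps $L^3$ to $L^\infty$. By elliptic estimates it also maps $C^0$ to $C^{0,\alpha}$, and $C^{0,\alpha}$ to $C^{1,\alpha}$. Consider the compact homotopy
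\[
S_t(u)=t\,N(Hu_+^3)+(1-t)\int_{\partial M}Hu_+^3,\qquad u\in C^0(\partial M),\quad 0\le t\le1 .
\]
The nonzero fixed points of $S_1$ are the boundary values of the solutions of minimal growth. Their total degree is, by definition, that of $I-S_1$ on $\{C^{-1}<\|u\|_\infty<C\}$ for large $C$.

Let $u$ be a nonzero fixed point of some $S_t$. It is positive and of class $C^1$, and $v=t^{1/2}u$ satisfies $v=N(Hv^3)+c$ for a constant $c\ge0$. Near any boundary point, $v$ thus satisfies the hypotheses of Proposition \ref{p:blowup}, with $M_i=U=M$. Together with Proposition \ref{p:rigid}, this gives $tu^2\le C$, uniformly in $u$ and $t$. Hence
\begin{equation}\label{e:sup}
\|u\|_\infty\le C\|Nu\|_\infty+C\|u\|_3^3\le C\|u\|_3+C\|u\|_3^3 .
\end{equation}
On the other hand $\min u\ge C^{-1}\|u\|_3^3$, which forces $\|u\|_3\le C$. So $\|u\|_\infty\le C$. Also $\|u\|_\infty\le C\|u\|_\infty^3$, so $\|u\|_\infty$ is bounded below. By \eqref{e:sup} the same is true of $\|u\|_3$, and then of $\min u$. The $C^{1,\alpha}$ bound follows from the properties of $N$.

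The degree is therefore independent of $t$. The map $S_0$ takes its values in the constants. So the degree equals that of the real function $c\mapsto c-c_+^3\int_{\partial M}H$ at its positive zero, where the derivative is $-2$. The total degree is $-1$.
\end{pfn}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{thm}{0}

We gather here the facts on Green functions, on the limit equation and on spinors which were used above. Recall that a nonnegative $E$-harmonic function $P$ satisfies the Harnack inequality up to the boundary. Hence $|\n P|\le CP$ on compact sets, with $C$ depending only on the metric near the set.

The minimal Green function of $M$ is the increasing limit, when finite, of the Green functions of relatively compact domains $\Omega_j$ which exhaust $M$, with zero data on $\overline{\Omega_j}\setminus\Omega_j$. It is symmetric. If $M$ is compact we take $\Omega_j=M$.

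\begin{lem}\label{l:green}
Let $u>0$ satisfy $E(u,\varphi)\ge c_k\int_D\rho\varphi$ for all test functions $\varphi\ge0$ on $M$, where $\rho$ is continuous and positive on $\overline D$. Then $M$ has a minimal Green function $G$, and $u\ge\int_DG(\cdot,y)\rho(y)$.
\end{lem}

\begin{pf}
Testing with $\varphi^2/u$ gives
\[
E(\varphi,\varphi)\ge\int u^2|\n(\varphi/u)|^2+c_k\int_D\rho\varphi^2/u .
\]
So $E$ is coercive on each $\Omega_j$, and the maximum principle holds there. The potential of $\rho$ in $\Omega_j$ is therefore at most $u$. By the Harnack inequality the Green functions have a finite limit, and the inequality passes to the limit.
\end{pf}

In the next lemma, $z$ denotes normal coordinates at $y$ if $k=3$, and Fermi coordinates $z=(z',t)$ at $y$ if $k=2$. The notation $O_1(r^\alpha)$ means that the gradient is also $O(r^{\alpha-1})$.

\begin{lem}\label{l:exp}
Let $y\in\overline D$ and $r=|z|$. Then
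\[
K(\cdot,y)=\frac1r+\Theta_y+a(y)+O_1(r^{1/2}),
\]
uniformly in $y$, and $a$ is continuous. Here $\Theta_y=0$ if $k=3$, and
\[
\Theta_y=\Pi_y(z',z')\left(\frac t{2r^3}+\frac1{4(r+t)^2}\right)\quad\text{if }k=2 .
\]
\end{lem}

\begin{pf}
Let $k=2$. In Fermi coordinates $g=dt^2+(\delta_{ab}-2t\Pi_{ab}+O(r^2))\,dz^adz^b$, and $\Pi$ is trace free. Hence
\[
L_g=\Delta+2t\,\Pi_{ab}\partial_a\partial_b+O(r^2)\partial^2+O(r)\partial+O(1),\qquad B_g=-\partial_t .
\]
The polynomial $t\,\Pi(z',z')$ and the function $\Pi(z',z')/(r+t)^2$ are harmonic. Using this, one finds
\[
\Delta\Theta_y=-\frac{6t\,\Pi(z',z')}{r^5}=-2t\,\Pi_{ab}\partial_a\partial_b\frac1r,\qquad \partial_t\Theta_y=0\quad\text{at }t=0 .
\]
So $W=K(\cdot,y)-r^{-1}-\Theta_y$ satisfies $L_gW=O(1/r)$ and $B_gW=0$ in the sense of distributions. For $k=3$ the same holds, without the boundary condition. The right hand side is in $L^2$, so $W$ is bounded in $H^2\subset C^{0,1/2}$ near $y$. Put $a(y)=W(y)$. Elliptic estimates on dyadic annuli give $|\n W|\le Cr^{-1/2}$. The continuity of $a$ follows from the uniformity of the expansion.
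\end{pf}

The following is a special case of a theorem of Y. Y. Li \cite{L} and of Chen, Li and Ou \cite{CLO}.

\begin{thm}\label{t:class}
Let $k\ge2$ and $c>0$. Every positive continuous solution of
\[
v(x)=c\int_{\R^k}\frac{v(y)^{2k-1}}{|x-y|}\,dy
\]
has the form $c'(\beta^2+|x-x_0|^2)^{-1/2}$, with $c',\beta>0$ and $x_0\in\R^k$.
\end{thm}

Finally we recall the properties of the Dirac operator on a three dimensional spin manifold; see \cite{HMR,BB}. Clifford multiplication is skew-Hermitian, with $X\cdot X=-|X|^2$. The spinor bundles of $g$ and $\Gamma^4g$ are identified isometrically, in such a way that $\Di_{\Gamma^4g}\psi=\Gamma^{-4}\Di_g(\Gamma^2\psi)$ and \eqref{e:bc} is preserved. On a compact region with outer normal $n$, the Lichnerowicz formula $\Di^2=\n^*\n+R/4$ gives
\begin{equation}\label{e:lich}
\int\Big(|\n\psi|^2+\frac R4|\psi|^2-|\Di\psi|^2\Big)=\oint\operatorname{Re}\langle\n_n\psi+n\cdot\Di\psi,\psi\rangle .
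\end{equation}

\begin{lem}\label{l:spin}
The two conditions \eqref{e:bc} are elliptic and adjoint to each other. Weak solutions with smooth data are smooth up to the boundary and satisfy the usual local estimates. Under either condition,
\[
\operatorname{Re}\langle\n_\nu\psi+\nu\cdot\Di\psi,\psi\rangle=-h|\psi|^2\quad\text{on the boundary}.
\]
In particular, if $R\ge0$, $h\ge0$ and $\Di\psi=0$, then $\Delta|\psi|^2\ge2|\n\psi|^2$ and $\partial_\nu|\psi|^2\le0$.
\end{lem}

\begin{pf}
For ellipticity and regularity see \cite{HMR,BB}. Adjointness follows from Green's formula, whose boundary term is $\langle\nu\cdot\psi,\psi'\rangle$.

Write $\nu\cdot\psi=\tau\psi$ with $\tau=\mp\ii$, and let $T=\sum_{a=1}^2e_a\cdot\n_{e_a}\psi$ for a tangential frame. Then $\n_\nu\psi+\nu\cdot\Di\psi=\nu\cdot T$. Differentiating the boundary condition gives $\nu\cdot T=-\tau T-2h\psi$. Skew symmetry gives $\langle\nu\cdot T,\psi\rangle=\langle\tau T,\psi\rangle$. Together they yield $\langle\nu\cdot T,\psi\rangle=-h|\psi|^2$. The last assertion follows from this identity and the Lichnerowicz formula.
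\end{pf}

\end{document}
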